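# Orthogonal Representations of Graphs with Integer Coordinates of Quasi-Polynomial Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász, Saks, and Schrijver showed that every $(n-d)$-connected graph on $n$ vertices has a general-position orthogonal representation in $\mathbb R^d$. Hall recently showed that minimum degree $n-d$ suffices for a faithful orthogonal representation. Both proofs orthogonalize the vectors one at a time, and the resulting bounds on the number of bits per coordinate are exponential. We prove that exponential length is not necessary. Both kinds of representation exist in $\mathbb Z^d$ with $n^2(2d)^{O(\log 2d)}$ bits per coordinate, and a randomized algorithm finds them in time polynomial in this bound. Length and running time are polynomial when $d$ exceeds the maximum degree of the complement by a constant factor. A polynomial bound for all $d$ is not obtained.

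## 1. Introduction and Outline

An orthogonal representation of a graph assigns vectors to the vertices so that nonadjacent vertices receive orthogonal vectors. Lovász, Saks, and Schrijver [8] proved that such a representation can be put in general position in $\mathbb R^d$ exactly when the graph is $(n-d)$-connected; see [5] for another proof. This theorem underlies the construction of unextendible product bases of minimum size [3] and of universally rigid frameworks [2]. Hall [6], settling a conjecture of Maehara, proved that a graph of minimum degree at least $n-d$ has a faithful orthogonal representation in $\mathbb R^d$ whose Gram matrix has the Strong Arnold Property.

These representations are defined by equations, so rounding destroys them, and it matters how many bits are needed to write one down exactly. The constructions in [5, 6, 8] can be carried out over the integers. Each new vector is, however, given by determinants in the earlier ones, so that its length in bits may be a multiple of theirs. In the dimensions given by these theorems, we are not aware of a subexponential bound for general graphs, even for the mere existence of a short representation.

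Siegel's lemma provides short integer vectors orthogonal to given ones. This is not enough, because all the short vectors might lie in a proper subspace, whereas the constructions need generic choices. One has to control the *longest* vector of a reduced basis. Such bounds are known for kernel lattices of matrices with independent random entries [1]. In our setting, each vector is itself drawn from a kernel lattice determined by its predecessors.

**Contributions.**

- We reduce the bit length and the running time in the theorems of [8] and [6] from exponential to quasi-polynomial, without increasing the dimension.
- We show that intersecting one lattice with the hyperplane orthogonal to a random vector of another lattice lengthens a reduced basis only slightly. The hypothesis concerns only the pairing between the two lattices.
- We show that all pairings needed here have full rank when the vertices are ordered greedily. The same argument gives a short proof of Hall's existence theorem.

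**Outline of the paper.** Section 2 collects background material, and Section 3 states the problem and the main theorem. Section 4 treats generic representations. Section 5 contains the result on lattices. The algorithm is given in Section 6, and its cost is determined in Section 7. Section 8 lists the remaining questions.

## 2. Mathematical Preliminaries

### 2.1. Notation

Throughout, $G$ is a simple graph on $\{1,\dots,n\}$, $H$ is its complement, and $\Delta$ is the maximum degree of $H$. The dimension $d$ satisfies $\Delta<d\le n$. The first inequality says that $G$ has minimum degree at least $n-d$. We write $|x|$ for the Euclidean norm and $P_E$ for the orthogonal projection onto a subspace $E$. The symbol $\log$ denotes the binary logarithm. Empty determinants equal $1$.

### 2.2. Orthogonal Representations

**Definition 1.** Vectors $v_1,\dots,v_n\in\mathbb R^d$ form an *orthogonal representation* of $G$ if $\langle v_i,v_j\rangle=0$ for every edge $ij$ of $H$. The representation is

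1. *faithful* if $\langle v_i,v_j\rangle\ne0$ whenever $i=j$ or $ij$ is an edge of $G$;
2. in *general position* if any $d$ of the vectors are linearly independent.

The Gram matrix $A$ of a faithful representation has the *Strong Arnold Property* if $X=0$ is the only symmetric matrix supported on the edges of $H$ with $AX=0$.

**Theorem 2** (Lovász, Saks, and Schrijver [8]). *$G$ has a general-position orthogonal representation in $\mathbb R^d$ if and only if $G$ is $(n-d)$-connected.*

### 2.3. Lattices

For a nonzero rational subspace $E\subseteq\mathbb R^d$, let $\Lambda_E=E\cap\mathbb Z^d$. Its dual lattice is $\Lambda_E^*=P_E\mathbb Z^d$. We define
$$\mu(E)=1/\min\{|z|:\ z\in\Lambda_E^*,\ z\neq0\}\ \ge 1 .$$
A *reduced basis* is a basis reduced in the sense of Lenstra, Lenstra, and Lovász. Given integer equations for $E$, a reduced basis of $\Lambda_E$ can be computed in polynomial time [7, 10].

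**Proposition 3.**

1. *If $E^\perp$ is spanned by integer vectors of norm at most $S$, where $S\ge1$, then $\det\Lambda_E\le S^d$ and $\mu(E)\le S^d$.*
2. *A reduced basis $w_1,\dots,w_r$ of $\Lambda_E$ satisfies $|w_k|\le2^d\mu(E)$ and $\prod_k|w_k|\le2^{d^2}\det\Lambda_E$.*
3. *If $y=\sum_k y_kw_k$ in this basis, then $|y_k|\,|w_k|\le2^{d^2}|y|$.*

*Proof.* Select a basis of $E^\perp$ from the spanning vectors, and let $D\le S^{2d}$ be its Gram determinant. Then $\det\Lambda_E=\det\Lambda_{E^\perp}\le\sqrt D$. For $x\in\mathbb Z^d$, the number $D|P_Ex|^2$ is the Gram determinant of this basis together with $x$, hence an integer. This proves Property 1.

Let $w_r^*$ be the last Gram–Schmidt vector of the reduced basis. By [7, Proposition 1.6],
$$|w_k|^2\le2^{r-1}|w_r^*|^2,\qquad \prod_k|w_k|\le2^{r(r-1)/4}\det\Lambda_E .$$
Since $w_r^*/|w_r^*|^2\in\Lambda_E^*$, we have $|w_r^*|\le\mu(E)$, which proves Property 2. Finally, Cramer's rule and Hadamard's inequality give $|y_k|\det\Lambda_E\le|y|\prod_{l\ne k}|w_l|$, and Property 3 follows. ∎

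## 3. Problem Statement

### 3.1. The Greedy Ordering

For $0\le t<j$, let $N_t(j)$ be the set of $H$-neighbors of $j$ in $\{1,\dots,t\}$. We call $b_j=|N_{j-1}(j)|\le\Delta$ the *level* of $j$. As in [6], we number the vertices greedily: the next vertex is always one with the fewest $H$-neighbors among the vertices already numbered. Thus
$$b_i\le|N_{i-1}(j)|\qquad(i\le j).\tag{1}$$
In particular, $b_1\le\dots\le b_n$. Moreover, if $i_1<i_2<\cdots$ are the elements of $N_{j-1}(j)$, then
$$b_{i_l}\le l-1.\tag{2}$$

Given vectors $v_i$ and $s\le b_j$, we put $V_{j,s}=[v_{i_1}\ \cdots\ v_{i_s}]$. We also put
$$E_t(j)=\{v_i:\ i\in N_t(j)\}^\perp .$$
An orthogonal representation is *admissible* if every $V_{j,b_j}$ has independent columns.

### 3.2. Sequential Orthogonalization

A Gram–Schmidt step becomes polynomial after multiplication by a Gram determinant; see, for instance, [4]. This gives a polynomial parametrization of the kind introduced in [8].

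> **Algorithm I: Sequential orthogonalization**
>
> Given $x_1,\dots,x_n\in\mathbb R^d$, do the following for $j=1,\dots,n$.
>
> 1. Set $V=V_{j,b_j}$ and $\Gamma=V^TV$.
> 2. Set $v_j=\det(\Gamma)\,x_j-V\operatorname{adj}(\Gamma)V^Tx_j$.

Since $V^Tv_j=0$, the output is always an orthogonal representation. Every admissible representation is an output, as one sees by taking $x_j=v_j/\det\Gamma$. Step 2 has degree $2b_j$ in the earlier vectors. For integer inputs, the resulting bound on the bit length therefore grows by a factor of order $d$ at each of up to $d$ levels.

### 3.3. Problem Statement

We ask whether this exponential growth is inherent in the representations or can be avoided. The answer is as follows.

**Theorem 4.** *Let $\Delta<d\le n$, and put*
$$L=1+67\ln\frac d{d-\Delta},\qquad T=10n^2(66d^2)^L .$$
*There is a randomized algorithm with running time polynomial in $T$ that, with probability at least $1-2^{-n}$, outputs vectors $v_1,\dots,v_n\in\mathbb Z^d$ of norm at most $2^T$ with the following properties:*

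1. *They form a faithful orthogonal representation of $G$.*
2. *Their Gram matrix has the Strong Arnold Property.*
3. *If $G$ is $(n-d)$-connected, they are in general position.*

## 4. Generic Representations in Greedy Order

For vertices $i,j$, possibly equal, and $1\le s\le\min(b_i,b_j)$, define
$$f_{i,j,s}=\det\bigl(V_{i,s}^TV_{j,s}\bigr).$$
The existence of a faithful admissible representation is due to Hall [6]. We also need the determinants $f_{i,j,s}$ to be nonzero, and we prove both facts together.

**Proposition 5.** *There is a faithful admissible representation in $\mathbb R^d$ for which all $f_{i,j,s}$ are nonzero.*

*Proof.* We use the inner product $\langle x,y\rangle_\varepsilon=\sum_{k=1}^d\varepsilon^kx_ky_k$ with small $\varepsilon>0$. Multiplying the $k$th coordinate by $\varepsilon^{k/2}$ converts the result to the standard inner product.

Choose $g_1,\dots,g_n\in\mathbb R^d$ with $g_{j,k}=0$ for $k\le b_j$ and all other entries algebraically independent. Call a sequence $(i_1,\dots,i_s)$ of $s\le d$ distinct vertices a *staircase* if $b_{i_l}\le l-1$ for all $l$. For a staircase, the matrix $(g_{i_l,k})_{l,k\le s}$ is nonsingular, because its diagonal entries are nonzero and their product cannot cancel against another term of the determinant.

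Suppose that $(i_1,\dots,i_s)$ is a staircase and that $v_{i_l}(\varepsilon)\to g_{i_l}$ as $\varepsilon\to0$. The conditions $\langle v_{i_l},x\rangle_\varepsilon=0$ read
$$\sum_{k\le s}v_{i_l,k}\,(\varepsilon^kx_k)=-\sum_{k>s}\varepsilon^kv_{i_l,k}\,x_k\qquad(l=1,\dots,s).\tag{3}$$
The matrix on the left tends to a nonsingular matrix. For small $\varepsilon$, the coordinates $x_{s+1},\dots,x_d$ therefore determine $x_1,\dots,x_s$. If the former stay bounded, then $x_k=O(\varepsilon^{s+1-k})$ for $k\le s$.

We construct $v_1,\dots,v_n$ in turn. By (2), the elements of $N_{j-1}(j)$ form a staircase. Set $v_{j,k}=g_{j,k}$ for $k>b_j$, and obtain the first $b_j$ coordinates from (3). Then $v_j(\varepsilon)\to g_j$, and for small $\varepsilon$ we have an admissible representation by nonzero vectors.

Let $i<j$ be adjacent in $G$. Since $b_i\le b_j<d$, appending $i$ to $N_{j-1}(j)$ gives a staircase of length $b_j+1$. If $\langle v_i,v_j\rangle_\varepsilon$ vanished for arbitrarily small $\varepsilon$, then (3) would force $v_{j,b_j+1}\to0$ along these values. This coordinate is a nonzero constant, so the representation is faithful for small $\varepsilon$.

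Finally, the Cauchy–Binet formula gives $f_{i,j,s}=\varepsilon^{s(s+1)/2}(c+o(1))$, where $c\ne0$ is the product of the determinants belonging to two staircases. ∎

Let $F(v_1,\dots,v_n)$ be the product of

- all $f_{i,j,s}$;
- all $\langle v_i,v_j\rangle$ with $i=j$ or $ij$ an edge of $G$;
- all $d\times d$ minors of $[v_1\ \cdots\ v_n]$, if $G$ is $(n-d)$-connected.

We call $(v_1,\dots,v_t)$ *extendable* if it is the beginning of an orthogonal representation with $F\ne0$. Such a representation is admissible, since $f_{j,j,b_j}\ne0$ whenever $b_j\ge1$.

**Proposition 6.**

1. *The empty sequence is extendable.*
2. *If $(v_1,\dots,v_{i-1})$ is extendable, there is a nonzero polynomial $\psi$ on $E_{i-1}(i)$, of degree at most $2^{7n^2}$, such that $(v_1,\dots,v_i)$ is extendable whenever $\psi(v_i)\ne0$.*
3. *An orthogonal representation with $F\ne0$ has Properties 1–3 of Theorem 4.*

*Proof.* By Proposition 5 and Theorem 2, each factor of $F$ is nonzero at some admissible representation. Its composition with Algorithm I is thus a nonzero polynomial in $x_1,\dots,x_n$. The product of these polynomials is nonzero, which proves the first claim.

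For the second claim, fix an extension with $F\ne0$, and fix inputs $x_{i+1},\dots,x_n$ for which Algorithm I reproduces its last $n-i$ vectors. Let $v_i$ vary in $E_{i-1}(i)$, compute the later vectors by Algorithm I, and let $\psi(v_i)$ be the resulting value of $F$. This polynomial is nonzero at the fixed extension. Its degree is at most
$$(2n)^n\cdot2n\,(n^3+n^2+2^n)\le2^{7n^2}.$$

In the third claim, only the Strong Arnold Property needs proof, and we use the argument of [6]. Suppose that $X\ne0$ is symmetric, is supported on the edges of $H$, and satisfies $AX=0$. Let $j$ index its last nonzero column. By symmetry, this column is supported on $N_{j-1}(j)$. But $AX=0$ implies $\sum_iX_{ij}v_i=0$, contradicting admissibility. ∎

## 5. Random Hyperplane Sections of a Lattice

### 5.1. Coupled Subspaces

Let $E,E'$ be rational subspaces, and let the columns of $U$ and $W$ be bases of $\Lambda_E$ and $\Lambda_{E'}$. The *pairing matrix* is $B=U^TW$. Let $c_\rho$ be the greatest common divisor of its $\rho\times\rho$ minors, and let $\sigma_\rho\le1$ be the $\rho$th largest singular value of $P_E$ restricted to $E'$. Neither number depends on the bases.

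**Definition 7.** The subspaces $E,E'$ are *$(\rho,K)$-coupled* if $1\le c_\rho\le K$ and $\sigma_\rho\ge1/K$.

**Proposition 8.**

1. *If $B$ has rank at least $\rho$, then $E,E'$ are $(\rho,K)$-coupled for every $K\ge2^{2d^2}\det\Lambda_E\det\Lambda_{E'}$.*
2. *Let $E,E'$ be $(\rho,K)$-coupled. If the codimensions of rational subspaces $E_1\subseteq E$ and $E_1'\subseteq E'$ sum to at most $s<\rho$, then $E_1,E_1'$ are $(\rho-s,K)$-coupled.*

*Proof.* Take reduced bases and a nonzero $\rho\times\rho$ minor $M$ of $B$. It is the inner product of two exterior products of $\rho$ basis vectors each. All basis vectors have norm at least $1$, so Proposition 3 gives
$$1\le|M|\le\sigma_1\cdots\sigma_\rho\,K\le\sigma_\rho K\le K.$$
This proves the first claim.

For the second claim, the bound on singular values follows from interlacing. Bases of $\Lambda_{E_1}$ and $\Lambda_{E_1'}$ extend to bases of $\Lambda_E$ and $\Lambda_{E'}$. The new pairing matrix thus arises by deleting at most $s$ rows and columns in total. After one deletion, Laplace expansion shows that the new $c_{\rho-1}$ divides the old $c_\rho$. The same holds if nothing is deleted. Apply this $s$ times. ∎

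### 5.2. Growth under a Random Section

Let $w_1,\dots,w_{r'}$ be a reduced basis of $\Lambda_{E'}$, and let $R\ge\max_k|w_k|$. Let $X_k$ be the power of two with $R\le X_k|w_k|<2R$. An *$R$-sample* from $E'$ is the random vector
$$v=\sum_kx_kw_k,$$
where the $x_k$ are independent and uniform in $\{1,\dots,X_k\}$. It satisfies $|v|\le2dR$.

**Theorem 9.** *Let $m\ge1$ and $K\ge2^{10d^2}$ be integers, and put $R=K^{32m}$. Suppose that $E,E'$ are $(64m,K)$-coupled and that $\mu(E),\mu(E')\le R^{1/4}$. Then, with probability at least $1-1/K$, an $R$-sample $v$ from $E'$ satisfies*
$$\mu(E\cap v^\perp)\le K^7\mu(E).$$

The coordinates of $v$ have about $32m\log K$ bits, but the section adds at most $7\log K$ to $\log\mu$. This is what allows $m$ successive sections with the same value of $R$.

### 5.3. Proof of Theorem 9

There are three steps. Step 1 shows that failure forces a multiple of $P_Ev$ to lie near $\Lambda_E^*$, with the multiplier taken from a finite grid. This use of a grid is modeled on the least common denominator method of Rudelson and Vershynin [9]. Step 2 bounds the probability for one multiplier, in three cases that depend on a rational approximation to it. Step 3 sums over the grid.

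We put
$$\rho=64m,\qquad \ell=1/\mu(E),\qquad\eta=\ell/K^7,\qquad\lambda=\max_k|w_k|\le2^dR^{1/4}.$$
We also write $\bar v=P_Ev\in\Lambda_E^*$.

**Step 1.** Suppose that the conclusion fails. The dual of $\Lambda_{E\cap v^\perp}$ is the projection of $\Lambda_E^*$ onto $E\cap\bar v^\perp$. Hence some $z\in\Lambda_E^*\setminus\mathbb R\bar v$ satisfies $|z-\theta\bar v|<\eta$ for a real $\theta$. Subtracting an integer multiple of $\bar v$ from $z$, we may assume that $0\le\theta<1$. After rounding $\theta$ down to a multiple of $\eta/(2dR)$, we obtain
$$|z-\theta\bar v|\le2\eta\quad\text{for some }z\in\Lambda_E^*\setminus\mathbb R\bar v.\tag{4}$$
The number of grid points $\theta$ is at most $2dR/\eta+1\le K^8R^{5/4}$.

**Step 2.** Fix a grid point $\theta$. We show that (4) has probability at most $K^{2-\rho}$.

Let $Q=\lceil d\lambda/\eta\rceil$. By Dirichlet's approximation theorem, there are coprime integers $p,q$ with $1\le q\le Q$ such that $\beta=q\theta-p$ satisfies
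$$|\beta|\,d\lambda\le\eta.\tag{5}$$
Since $Q\lambda\le K^8R^{3/4}\le R$, we also have $q\le X_k$ for all $k$.

**Step 2a: $q<K$ and $|\beta|\le\ell/(KR)$.** Under (4), the vector
$$qz-p\bar v=q(z-\theta\bar v)+\beta\bar v$$
belongs to $\Lambda_E^*$ and has norm at most $2K\eta+2d\ell/K<\ell$. It is therefore zero, which contradicts $z\notin\mathbb R\bar v$. Thus (4) cannot occur.

**Step 2b: $q<K$ and $|\beta|>\ell/(KR)$.** Let
$$\mathcal S=\{y\in\Lambda_{E'}:\ \operatorname{dist}(\theta P_Ey,\Lambda_E^*)\le2\eta\}.$$
We construct many disjoint translates of $\mathcal S$.

Choose orthonormal $e_1,\dots,e_\rho\in E'$ such that $|P_Ex|\ge|x|/K$ on their span. Put $\tau=8K\eta/|\beta|\le8R/K^5$. For each $\alpha\in\{0,\dots,K-1\}^\rho$, choose $y_\alpha\in\Lambda_{E'}$ within distance $d\lambda$ of $\tau\sum_k\alpha_ke_k$. For $\alpha\ne\alpha'$, (5) gives
$$6\eta\le|\beta P_E(y_\alpha-y_{\alpha'})|\le8dK^2\eta+2\eta\le\ell/2 .$$
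The vector in the middle is therefore at distance at least $6\eta$ from $\Lambda_E^*$. It is congruent to $\theta P_E(qy_\alpha-qy_{\alpha'})$ modulo $\Lambda_E^*$. Consequently, the $K^\rho$ sets $\mathcal S+qy_\alpha$ are disjoint.

Furthermore,
$$|qy_\alpha|\le K(\tau Kd+d\lambda)\le R/K.$$
By Proposition 3, the $k$th coefficient of $qy_\alpha$ has absolute value at most $X_k$. All translates of the sampling box by the vectors $qy_\alpha$ thus lie in a box with at most $3^d$ times as many points. It follows that
$$\Pr(v\in\mathcal S)\le3^dK^{-\rho}\le K^{2-\rho}.$$

**Step 2c: $q\ge K$.** Enlarge each $X_k$ to the next multiple of $q$. This at most doubles it, so we may use the enlarged box at the cost of a factor $2^d$. Divide that box into cubes of side $q$, and condition on one cube. Then $v=v_0+Wy$, where $v_0$ is fixed and $y$ is uniform in $\{0,\dots,q-1\}^{r'}$.

By (5), $|(\beta/q)Wy|\le\eta$. Hence (4) places
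$$\theta P_Ev_0+\tfrac pq\,P_EWy$$
within distance $3\eta$ of $\Lambda_E^*$. Take inner products with the columns of a reduced basis $U$ of $\Lambda_E$, which have norm at most $2^d/\ell$. Since $3\eta\,2^d/\ell\le1/(2K)$, every coordinate of $\frac pqBy$ must lie, modulo $1$, in a prescribed arc of length $1/K$.

The vector $\frac pqBy\bmod1$ is uniform on a subgroup $\mathcal G$ of $(q^{-1}\mathbb Z/\mathbb Z)^{\dim E}$. If $h_1,h_2,\dots$ are the invariant factors of $B$, then
$$|\mathcal G|\ge\prod_{k\le\rho}\frac q{\gcd(q,h_k)}\ge\frac{q^\rho}{c_\rho}\ge\frac{q^\rho}K .$$
Reveal the coordinates one at a time. Given its predecessors, the $k$th coordinate is uniform on a coset of a cyclic group of some order $q_k\le q$. These orders depend only on $\mathcal G$, and $\prod_kq_k=|\mathcal G|$.

Put $\gamma=\log K/\log q\le1$. The $k$th coordinate falls in its arc with conditional probability at most
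$$1/K+1/q_k\le2q_k^{-\gamma}.$$
The probability of (4) is therefore at most
$$4^d|\mathcal G|^{-\gamma}\le4^dK^{1-\rho}\le K^{2-\rho}.$$

**Step 3.** Summing over the grid bounds the probability of failure by
$$K^8R^{5/4}K^{2-\rho}=K^{10-24m}\le1/K .\qquad∎$$

## 6. Application to Graphs

We group the levels into *rounds* and use a single sampling radius in each round. Starting from $a_0=0$ and $S_0=1$, define the following quantities for as long as $a_\nu\le\Delta$:
$$m_\nu=\Bigl\lfloor\frac{d-a_\nu}{67}\Bigr\rfloor,\qquad a_{\nu+1}=a_\nu+m_\nu+1,$$
$$K_\nu=2^{10n^2}S_\nu^{2d},\qquad R_\nu=K_\nu^{32\max(m_\nu,1)},\qquad S_{\nu+1}=2dR_\nu .$$
Round $\nu$ consists of the vertices $j$ with $a_\nu\le b_j\le a_\nu+m_\nu$. Since the levels are nondecreasing, each round is an interval of vertices, possibly empty.

> **Algorithm II: Sampling from reduced bases**
>
> Number the vertices greedily. For $i=1,\dots,n$, with $\nu$ the round of $i$, do the following.
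>
> 1. Compute a reduced basis of $E_{i-1}(i)\cap\mathbb Z^d$.
> 2. If a basis vector is longer than $R_\nu$, stop and report failure.
> 3. Let $v_i$ be an $R_\nu$-sample from $E_{i-1}(i)$.

**Proposition 10.** *With probability at least $1-2^{-n}$, Algorithm II outputs an orthogonal representation with $F\ne0$.*

*Proof.* Consider a vertex $i$ in round $\nu$, and omit the index $\nu$. We call step $i$ *successful* if the algorithm does not stop and the following two conditions hold:

- (a) The sequence $(v_1,\dots,v_i)$ is extendable.
- (b) For every $H$-neighbor $j>i$ of $i$ in the same round, $\mu(E_i(j))\le K^7\mu(E_{i-1}(j))$.

We condition on any outcome of the earlier steps in which all were successful, and bound the probability that step $i$ is not.

Let $t+1$ be the first vertex of the round. For every $j$ in the round, (1) gives
$$a\le b_{t+1}\le|N_t(j)|\le b_j\le a+m .\tag{6}$$
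Hence $j$ has at most $m$ earlier $H$-neighbors within the round. The vectors $v_1,\dots,v_t$ have norm at most $S$, so $\mu(E_t(j))\le K$ by Proposition 3. Condition (b) for the earlier steps now yields
$$\mu(E_{i-1}(j))\le K^{1+7m}\le R^{1/4}\qquad\text{for all }j\ge i\text{ in the round}.\tag{7}$$

Taking $j=i$ shows that the algorithm does not stop and that every $X_k$ is at least $R^{3/4}/2^d\ge K$. By Proposition 6 and the Schwartz–Zippel lemma, (a) fails with probability at most $2^{7n^2}/K$.

Now let $j$ be as in (b). Its existence implies $m\ge1$, by (6). We claim that the pairing of $E_t(i)$ and $E_t(j)$ has rank at least $d-a-m\ge66m$.

The claim is symmetric in $i$ and $j$, so assume that $s=|N_t(i)|\le|N_t(j)|$. A vector in $E_t(j)$ that is orthogonal to $E_t(i)$ has the form $V_{i,s}c$ with $V_{j,s}^TV_{i,s}c=0$. If $s\ge1$, the determinant $f_{i,j,s}$ depends only on $v_1,\dots,v_t$ and is nonzero by extendability. The vector is therefore zero, as it also is when $s=0$. Thus the rank equals $\dim E_t(j)$, and (6) proves the claim.

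Both lattices have determinant at most $S^d$. By Proposition 8, $E_t(i)$ and $E_t(j)$ are $(66m,K)$-coupled. Their subspaces $E_{i-1}(i)$ and $E_{i-1}(j)$ have codimension at most $m$ each, and so they are $(64m,K)$-coupled. In view of (7), Theorem 9 applies with $E=E_{i-1}(j)$ and $E'=E_{i-1}(i)$. Condition (b) fails for this $j$ with probability at most $1/K$.

Altogether, some step is unsuccessful with probability at most
$$n\,(2^{7n^2}+n)\,2^{-10n^2}\le2^{-n}.$$
If all steps are successful, then (a) with $i=n$ says that $F\ne0$. ∎

## 7. Complexity Analysis

We first count the rounds. The definition of $a_{\nu+1}$ gives
$$d-a_{\nu+1}\le\tfrac{66}{67}(d-a_\nu).$$
Round $\nu$ exists only if $d-a_\nu\ge d-\Delta$, so there are at most $L$ rounds.

From one round to the next,
$$\log K_{\nu+1}=10n^2+2d\log(2d)+64d\max(m_\nu,1)\log K_\nu\le66d^2\log K_\nu .$$
Since $\log K_0=10n^2$, all vectors have norm at most $2^T$. The algorithm performs $n$ kernel computations, basis reductions, and samplings on data of this length. Its running time is therefore polynomial in $T$. Together with Propositions 6 and 10, this proves Theorem 4. ∎

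Algorithm I may multiply the bit length once per level, whereas Algorithm II does so only once per round. The resulting bounds are as follows.

| Range of $d$ | Number of rounds | Bits per coordinate |
|---|---|---|
| $d>\Delta$ | $O(\log 2d)$ | $n^2(2d)^{O(\log 2d)}$ |
| $d>\Delta$ and $d\ge(1+\epsilon)\Delta$, with $0<\epsilon\le1$ | $O(\log(2/\epsilon))$ | $n^2(2d)^{O(\log(2/\epsilon))}$ |

The first row includes the optimal dimension for general position, namely $n$ minus the connectivity of $G$. It also includes Maehara's dimension, namely $n$ minus the minimum degree of $G$.

## 8. Conclusions and Outlook

The orthogonal representations guaranteed by connectivity and by minimum degree can be written down exactly, and computed, at quasi-polynomial cost. The greedy ordering makes the relevant lattice pairings have full rank. As a result, a constant fraction of the remaining levels can be processed before the bit length has to be increased.

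Two questions remain open:

- Does polynomial bit length suffice when $d=\Delta+1$? Our proof loses a polynomial factor per round, because each round starts from worst-case bounds on $\mu$ and on the coupling constant.
- Can Algorithm II be made deterministic?
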